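\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\D{\mathcal{D}}
\def\F{\mathbb{F}}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\AGammaL}{A\Gamma L}
\DeclareMathOperator{\OA}{OA}

\begin{document}

\title[New Steiner $3$-designs]{A Steiner system $S(3,5,125)$ and new families of Steiner $3$-designs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a Steiner system $S(3,5,125)$ and prove that an $S(3,5,5^n)$ exists if and only if $n$ is odd. The design on $125$ points has a doubly transitive group and three base blocks, and it can be verified by hand.

Our recursive constructions use Steiner $3$-designs that contain a Steiner $2$-design on the same points. They give further designs, such as $S(3,5,785)$ and $S(3,10,5842)$. From the recently found $S(3,6,42)$ they produce an $S(3,6,40\cdot 41^n+42)$ for every odd~$n$.
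\end{abstract}

\maketitle

\section{Introduction}

A \emph{Steiner system} $S(t,k,v)$, or \emph{Steiner $t$-design}, is a set of $v$ \emph{points} together with a collection of $k$-subsets, the \emph{blocks}, which cover each $t$-subset exactly once. We allow the trivial case $v=k$. Deleting a point from all blocks through it gives the \emph{derived} $S(t-1,k-1,v-1)$. Counting blocks in the successive derived designs leads to the usual divisibility conditions, and an order~$v$ that satisfies them is called \emph{admissible}. For an $S(3,5,v)$ the conditions are
\begin{equation}\label{divcond}
3\mid v-2,\qquad 12\mid (v-1)(v-2),\qquad 60\mid v(v-1)(v-2).
\end{equation}
General information on Steiner systems can be found in~\cite{CM07}.

For fixed $t$ and $k$, all sufficiently large admissible orders occur~\cite{PK14,GKLO23}, but these theorems do not reach orders of moderate size. For $t=3$ and $k\ge 5$, very few such orders are settled. The examples are the spherical geometries, a handful of individual designs, and what can be built from them recursively. The latest addition is due to Kiermaier, Kr\v{c}adinac, and Wassermann~\cite{KKW25}, who found an $S(3,6,42)$ by a computer search.

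In this paper we settle another small parameter set, and we place it in an infinite family. Our main result is that an $S(3,5,5^n)$ exists whenever $5^n$ is admissible, that is, for all odd~$n$. To our knowledge, the first nontrivial member $S(3,5,125)$ is new, and the only orders $5<v\le 200$ previously realized with block size five are $17$, $26$, $65$, and $101$. We also obtain infinite families with block sizes $6$, $10$, and $18$. The first of them is built on the design of~\cite{KKW25}. None of our own arguments needs a computer.

In Section~\ref{sec2}, we review the known orders for block size five and construct the design on $125$ points (Theorem~\ref{tm125}). In Section~\ref{sec3}, we prove the main result (Theorem~\ref{tm5n}) and derive more designs with block size five (Theorem~\ref{tmfive}). In Section~\ref{sec4}, we treat larger blocks (Theorem~\ref{tmgen} and Corollary~\ref{corgen}) and state what remains open.

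\section{A table of orders for block size five}\label{sec2}

The \emph{spherical geometries} $S(3,q+1,q^n+1)$ exist for all prime powers~$q$ and all $n\ge 1$~\cite{EW38}. Those with $n=2$ are the classical \emph{inversive planes}. An $S(3,5,26)$ is obtained by deriving Denniston's $S(5,7,28)$ twice~\cite{RHFD76}. The product constructions of Hanani~\cite{HH79} and Blanchard~\cite{JLB95b} then give an $S(3,5,v)$ whenever $v-1=4^a25^b>1$. Further families, in which an exponent has to be sufficiently large, are due to Blanchard~\cite{JLB95a} and to Moh\'acsy and Ray-Chaudhuri~\cite{MRC02}.

The left half of Table~\ref{tab1} lists the twelve orders $5<v<10^4$ for which we are aware of an earlier construction. The right half lists the twelve further orders in this range that are obtained here.

\begin{table}[ht]
\begin{tabular}{rl@{\qquad\qquad}rll}
\hline
$v$ & $v-1$ & $v$ & $v-1$ & Reference\\
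\hline
17 & $4^2$ & 125 & $124$ & Theorem~\ref{tm125}\\
26 & $25$ & 497 & $4\cdot124$ & Lemma~\ref{lmprod}\\
65 & $4^3$ & 785 & $4\cdot196$ & Theorem~\ref{tmfive}\\
101 & $4\cdot25$ & 1505 & $4\cdot376$ & Theorem~\ref{tmfive}\\
257 & $4^4$ & 1985 & $4^2\cdot124$ & Lemma~\ref{lmprod}\\
401 & $4^2\cdot25$ & 3101 & $25\cdot124$ & Lemma~\ref{lmprod}\\
626 & $25^2$ & 3125 & $3124$ & Theorem~\ref{tm5n}\\
1025 & $4^5$ & 3137 & $4^2\cdot196$ & Theorem~\ref{tmfive}\\
1601 & $4^3\cdot25$ & 4901 & $25\cdot196$ & Theorem~\ref{tmfive}\\
2501 & $4\cdot25^2$ & 6017 & $4^2\cdot376$ & Theorem~\ref{tmfive}\\
4097 & $4^6$ & 7937 & $4^3\cdot124$ & Lemma~\ref{lmprod}\\
6401 & $4^4\cdot25$ & 9401 & $25\cdot376$ & Theorem~\ref{tmfive}\\
\hline
\end{tabular}
\vskip 4mm
\caption{Earlier and new orders $v<10^4$ of designs $S(3,5,v)$.}\label{tab1}
\end{table}

We first construct the smallest of the new designs. As in the method of Kramer and Mesner~\cite{KM76}, it is a union of orbits of a prescribed group. We use $\AGammaL(1,125)$, whose point stabilizer is the normalizer of a Singer cycle. Such normalizers were used in~\cite{BEOVW16} to find $q$-analogs of Steiner systems.

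\begin{theorem}\label{tm125}
There exists an $S(3,5,125)$ design. It is invariant under $\AGammaL(1,125)$, and its blocks include all lines of $\AG(3,5)$.
\end{theorem}

\begin{proof}
The polynomials $z^3+z^2+1$ and $z^3+4z^2+z+2$ have no roots in~$\F_5$. Let $\alpha\in\F_{125}$ be a root of the first and $\beta\in\F_{125}$ a root of the second. Let $G=\AGL(1,125)$ be the group of all maps $x\mapsto ax+b$ with $a\neq 0$. We claim that the $G$-orbits of
\[
B_0=\F_5,\qquad B_1=\{0,1,\alpha,\alpha^5,\alpha^{25}\},\qquad B_2=\{0,1,\beta,\beta^5,\beta^{25}\}
\]
form an $S(3,5,125)$. The other assertions then follow, because $x\mapsto x^5$ fixes each~$B_i$ and the orbit of $B_0$ is the set of lines of $\AG(3,5)$.

Define the \emph{ratio} of an ordered triple $(a,b,c)$ of distinct points as $(c-a)/(b-a)$. It is invariant under~$G$, and it belongs to $\F_5$ exactly when the points are collinear. Since $G$ is sharply $2$-transitive, two ordered triples with the same ratio are related by a unique element of~$G$.

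Let $R$ be the set of ratios of ordered triples contained in $B_1$ or in~$B_2$. Exchanging the first two or the last two entries of a triple shows that $R$ is closed under $\lambda\mapsto 1-\lambda$ and $\lambda\mapsto1/\lambda$. It is also closed under $\lambda\mapsto\lambda^5$. We abbreviate a polynomial $z^3+az^2+bz+c$ over $\F_5$ by $(a,b,c)$ or by the word $abc$. If this is the minimal polynomial of~$\lambda$, then the minimal polynomials of $1-\lambda$ and $1/\lambda$ are, respectively,
\begin{align*}
\sigma(a,b,c)&=(2-a,\ 3+2a+b,\ 4-a-b-c),\\
\tau(a,b,c)&=(b/c,\ a/c,\ 1/c).
\end{align*}
The defining equations of $\alpha$ and $\beta$ give
\begin{align*}
\alpha^5&=3\alpha^2+\alpha+4, & \alpha^{25}&=2\alpha^2+3\alpha,\\
\beta^5&=2\beta^2+3\beta, & \beta^{25}&=3\beta^2+\beta+1.
\end{align*}
Each row of Table~\ref{tab2} shows a triple, its ratio~$\lambda\notin\F_5$, and the minimal polynomial $m_\lambda$. Every later entry in the row is obtained from its left neighbor by the map at the head of its column.

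\begin{table}[ht]
\begin{tabular}{llcccccc}
\hline
Triple & Ratio $\lambda$ & $m_\lambda$ & $\sigma$ & $\tau$ & $\sigma$ & $\tau$ & $\sigma$\\
\hline
$(0,1,\alpha)$ & $\alpha$ & 101 & 102 & 033 & 213 & 242 & 011\\
$(0,\alpha,\alpha^5)$ & $\alpha^2+4\alpha+1$ & 024 & 203 & 042 & 223 & 442 & 304\\
$(1,\alpha,\alpha^5)$ & $\alpha^2+1$ & 134 & 131 & 311 & 404 & 014 & 244\\
$(\alpha^5,\alpha,\alpha^{25})$ & $\alpha^2+4\alpha+2$ & 201 & 021\\[1mm]
$(0,1,\beta)$ & $\beta$ & 412 & 322 & 143 & 141 & 411 & 323\\
$(0,\beta,\beta^5)$ & $2\beta+3$ & 434 & 343 & 312 & 403 & 032 & 214\\
$(1,\beta,\beta^5)$ & $2\beta^2+2\beta+2$ & 444 & 302 & 043 & 222 & 113 & 114\\
$(\beta^5,\beta,\beta^{25})$ & $\beta^2+2\beta+2$ & 341 & 431\\
\hline
\end{tabular}
\vskip 4mm
\caption{Minimal polynomials of ratios in $B_1$ and $B_2$.}\label{tab2}
\end{table}

The table contains $40$ distinct irreducible cubics. Each has one root in~$R$, and hence all three. Thus $R$ contains all $120$ elements of $\F_{125}\setminus\F_5$. But $B_1$ and $B_2$ have only $60$ ordered triples each. Therefore every element of $\F_{125}\setminus\F_5$ occurs exactly once as a ratio, and no element of $\F_5$ occurs.

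It follows that for three noncollinear points there is exactly one pair $(i,g)\in\{1,2\}\times G$ such that $g(B_i)$ contains them. Three collinear points lie in no such set, and they lie on exactly one line.
\end{proof}

The design has $775+2\cdot 15500=31775$ blocks. We say that an $S(3,k,v)$ \emph{contains a $2$-design} if some of its blocks form an $S(2,k,v)$ on the whole point set. The design of Theorem~\ref{tm125} has this property, which is central to the rest of the paper.

\section{Infinite families with block size five}\label{sec3}

An \emph{orthogonal array} $\OA(3,k,g)$ is a set of words of length~$k$ over $g$ symbols in which any three positions show every triple of symbols exactly once. We need the following facts.
\begin{enumerate}
\item[(O1)] For every prime power $q$ there is an $\OA(3,q+1,q)$ that includes the $q$ constant words.
\item[(O2)] There is an $\OA(3,q+2,q)$ if $q$ is a power of~$2$~\cite{KAB52}.
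\item[(O3)] There is an $\OA(3,5,g)$ for all $g\ge4$ with $g\not\equiv2\pmod 4$~\cite{JY10}.
\end{enumerate}
For (O1), fix an irreducible binary quadratic form $f_0$ over $\F_q$, and evaluate $f/f_0$ on $\PG(1,q)$ for all binary quadratic forms~$f$. Positions of an orthogonal array may be deleted, and the direct product of an $\OA(3,k,g)$ and an $\OA(3,k,h)$ is an $\OA(3,k,gh)$.

A set $Y$ of points of a Steiner $3$-design is \emph{closed} if every block with at least three points in $Y$ is contained in~$Y$. The design has \emph{type} $(g^m:s)$, where $m\ge2$, if its points are partitioned into a \emph{stem} $S$ of size~$s$ and \emph{groups} $G_1,\dots,G_m$ of size~$g$ such that all sets $S\cup G_i$ are closed. Their intersection $S$ is then closed as well.

An \emph{$(m,k)$-fan} on a set $X$ consists of $m$-subsets called \emph{lines} and $k$-subsets called \emph{arcs}. Every pair of points must lie on exactly one line. A collinear triple must lie in no arc, and a noncollinear triple in exactly one arc. We use two sources of fans.
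\begin{enumerate}
\item[(F1)] An $S(3,m+1,N+1)$ and an $S(3,k,m+1)$ give an $(m,k)$-fan on $N$ points. The lines are the blocks of the design derived at a point~$\infty$. The arcs are obtained by putting an $S(3,k,m+1)$ on each block that misses~$\infty$.
\item[(F2)] An $S(3,m,N)$ containing a $2$-design and an $S(3,k,m)$ give an $(m,k)$-fan on $N$ points. The lines are the blocks of the $2$-design. The arcs are obtained by putting an $S(3,k,m)$ on each of the other blocks.
\end{enumerate}

Part (a) of the next lemma is a special case of Hartman's fundamental construction~\cite{AH94}, which builds on the work of Hanani~\cite{HH79}. We give the proof because we need to keep track of particular blocks.

\begin{lemma}\label{lmweight}
Suppose that there are an $(m,k)$-fan on an $N$-set $X$, an $\OA(3,k,g)$, and an $S(3,k,gm+s)$ design $\D$ of type $(g^m:s)$. Take disjoint sets $S$ and $G_x$, $x\in X$, with $|S|=s$ and $|G_x|=g$, and write $G_L=\bigcup_{x\in L}G_x$.
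\begin{enumerate}
\item[(a)] There is an $S(3,k,gN+s)$ on $S\cup G_X$ in which $S\cup G_x$ and $S\cup G_L$ are closed for all points $x$ and all lines~$L$.
\item[(b)] Assume also that $s\le1$ and $g+s=k$, and that $\D$ contains a $2$-design having the union of the stem with each group as a block. Then the design in \textup{(a)} contains a $2$-design.
\end{enumerate}
\end{lemma}

\begin{proof}
For every line $L$, put a copy $\D_L$ of $\D$ on $S\cup G_L$, with stem $S$ and groups $G_x$, $x\in L$. Choose a line $L_0$, and for each $x\in X$ a line $L(x)$ through~$x$. We take the following blocks.
\begin{enumerate}
\item[(i)] For each arc $A$, the words of an $\OA(3,k,g)$, viewed as transversals of the groups $G_x$, $x\in A$. The groups may be labeled by the symbols in any way, independently for each arc.
\item[(ii)] For each line $L$, the blocks of $\D_L$ that lie in no set $S\cup G_x$.
\item[(iii)] For each $x$, the blocks of $\D_{L(x)}$ that lie in $S\cup G_x$ but not in~$S$.
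\item[(iv)] The blocks of $\D_{L_0}$ that lie in $S$.
\end{enumerate}
Call $\{x\in X\mid T\cap G_x\ne\emptyset\}$ the \emph{support} of a triple~$T$. The blocks (i) for an arc $A$ cover exactly the triples whose support is a $3$-subset of~$A$. The sets $S$ and $S\cup G_x$, $x\in L$, are closed in~$\D_L$. Hence the blocks (ii) for $L$ cover exactly the triples whose support lies in $L$ and has at least two elements. Likewise, the blocks (iii) for $x$ cover exactly the triples with support $\{x\}$, and the blocks (iv) cover those with empty support. In each case the triples are covered once. By the definition of a fan, every triple falls under exactly one of these cases. The block covering a triple in $S\cup G_x$ or in $S\cup G_L$ lies in that set, which proves~(a).

For (b), each $S\cup G_x$ is a block of every $\D_L$ with $x\in L$. So all blocks of all the $\D_L$ belong to the new design. Take the set-theoretic union of the $2$-designs contained in the~$\D_L$. Since $s\le 1$, every pair of points meets a group. A pair in $S\cup G_x$ is covered only by the block $S\cup G_x$. A pair meeting two groups $G_x$ and $G_y$ is covered exactly once, within $\D_L$ for the line $L$ through $x$ and~$y$.
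\end{proof}

We can now prove the main result.

\begin{theorem}\label{tm5n}
Let $n\ge1$. There exists an $S(3,5,5^n)$ design if and only if $n$ is odd. For odd~$n$, it can be chosen to contain a $2$-design.
\end{theorem}

\begin{proof}
By~\eqref{divcond} we need $5^n\equiv2\pmod3$, so $n$ must be odd. The case $n=1$ is trivial. Let $n=2j+1$ with $j\ge1$. By (F1), the spherical geometry $S(3,26,25^j+1)$ and an $S(3,5,26)$ give a $(25,5)$-fan on $25^j$ points.

In the design of Theorem~\ref{tm125}, the $25$ additive cosets of $\F_5$ are blocks, and hence closed. So this design has type $(5^{25}:0)$, and its groups belong to the $2$-design formed by the lines of $\AG(3,5)$. An $\OA(3,5,5)$ exists by (O1). Lemma~\ref{lmweight} now gives an $S(3,5,5\cdot25^j)$ containing a $2$-design.
\end{proof}

A second supply of designs containing a $2$-design comes from Hermitian unitals. We use the classical fact that the blocks of such a unital missing a given point project onto circles of an inversive plane; compare~\cite{HW83}.

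\begin{lemma}\label{lmunital}
For every prime power $q$ and every odd $n\ge 1$, there exists an $S(3,q+1,q^n+1)$ design containing a $2$-design.
\end{lemma}

\begin{proof}
The case $n=1$ is trivial. Let $n=3$, and write $\bar x=x^q$ for $x\in\F_{q^2}$. By (F1), the classical inversive plane gives a $(q,q+1)$-fan on $\F_{q^2}$. Its lines are those of $\AG(2,q)$, and its arcs are the circles
\[
C(a,r)=\{x\mid (x-a)(\bar x-\bar a)=r\},\qquad a\in\F_{q^2},\ r\in\F_q^*.
\]
The inversive plane itself has type $(q^q:1)$, with a parallel class of lines as groups. We apply Lemma~\ref{lmweight}(a) with the array (O1), with $S=\{\infty\}$, and with the $q$-sets
\[
G_x=\{(x,y)\mid y\in\F_{q^2},\ y+\bar y=x\bar x\}.
\]
Let $U$ be the union of the $G_x$. For $a,b\in\F_{q^2}$, put
\[
B(a,b)=\{(x,y)\in U\mid y=\bar ax+b\}.
\]
The point $(x,\bar ax+b)$ belongs to $U$ if and only if $(x-a)(\bar x-\bar a)=r$, where $r=a\bar a+b+\bar b$. Thus $B(a,b)$ is a single point if $r=0$. Otherwise it is a transversal of the groups $G_x$, $x\in C(a,r)$.

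Each circle $C(a,r)$ arises from exactly $q$ values of~$b$, and the corresponding $q$ transversals are pairwise disjoint. In step (i) of the construction, we label the groups so that these transversals are the constant words. Then all $B(a,b)$ with $r\neq0$ are blocks, and so are all sets $G_x\cup\{\infty\}$. Two points of $U$ with different first coordinates satisfy exactly one equation $y=\bar ax+b$. Hence these blocks form an $S(2,q+1,q^3+1)$, the Hermitian unital.

The $3$-design just built has type $(q^{q^2}:1)$ and satisfies the assumptions on $\D$ in Lemma~\ref{lmweight}(b). For $n=2j+1$, (F1) gives a $(q^2,q+1)$-fan on $q^{2j}$ points from the spherical geometries $S(3,q^2+1,q^{2j}+1)$ and $S(3,q+1,q^2+1)$. A second application of Lemma~\ref{lmweight}, again with the array (O1), finishes the proof.
\end{proof}

The first assertion of the next lemma is the known product construction~\cite{HH79,JLB95b}. Together with Theorem~\ref{tm125}, it gives the orders $497$, $1985$, $3101$, and $7937$ in Table~\ref{tab1}.

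\begin{lemma}\label{lmprod}
If there are designs $S(3,5,u+1)$ and $S(3,5,w+1)$ with $u,w\ge 4$, then there is an $S(3,5,uw+1)$. For $w=16$, it can be chosen of type $((3u)^5:u+1)$.
\end{lemma}

\begin{proof}
By (F1), the first design gives a $(4,5)$-fan on a $u$-set~$X$. Apply Lemma~\ref{lmweight}(a) with $S=\{\infty\}$, with $G_x=\{x\}\times\F_4$, and with the inversive plane $S(3,5,17)$ as~$\D$. By (O1), we can arrange that $A\times\{c\}$ is a block for every arc $A$ and every $c\in\F_4$. Using a second parallel class of $\AG(2,4)$, we can place $\D_L$ so that each $(L\times\{c\})\cup S$ is a block. These blocks cover all triples in the four sets $(X\times\{c\})\cup S$, which are therefore closed. We obtain a design of type $(u^4:1)$.

By~\eqref{divcond} we have $u\equiv1,4\pmod{12}$, so an $\OA(3,5,u)$ exists by (O3). Now apply Lemma~\ref{lmweight}(a) to the $(4,5)$-fan on $w$ points given by (F1), with $g=u$ and $s=1$. This gives an $S(3,5,uw+1)$. If $w=16$, there are five lines $L$ through a point~$x$. The five closed sets $S\cup G_L$ cover all points and meet pairwise in $S\cup G_x$, which gives the stated type.
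\end{proof}

\begin{theorem}\label{tmfive}
Let $n\ge1$ be odd, and let $v=5^n$ or $v=4^n+1$. If there exists an $S(3,5,u+1)$ with $u\ge4$, then there exists an $S(3,5,(3v+1)u+1)$. In particular, there exist designs $S(3,5,785)$ and $S(3,5,1505)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{tm5n} or Lemma~\ref{lmunital}, there is an $S(3,5,v)$ containing a $2$-design. By (F2), it gives a $(5,5)$-fan on $v$ points. Lemma~\ref{lmprod} provides a design of type $((3u)^5:u+1)$. Since $u\equiv1,4\pmod{12}$, an $\OA(3,5,3u)$ exists by (O3). Lemma~\ref{lmweight}(a) gives an $S(3,5,3uv+u+1)$. For the last assertion, take $u=4$ and $v=65$ or $v=125$.
\end{proof}

The values $v=65$ and $v=125$ account for the factors $196$ and $376$ in Table~\ref{tab1}.

\section{Passing to larger block sizes}\label{sec4}

Lemma~\ref{lmunital} holds for all prime powers, so the same approach applies to other block sizes.

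\begin{theorem}\label{tmgen}
Let $q$ be a prime power, and suppose that an $S(3,k,q+1)$ and an $\OA(3,k,q-1)$ exist. Then there exists an
\[
S\bigl(3,k,(q-1)q^n+q+1\bigr)
\]
for every odd $n\ge1$.
\end{theorem}

\begin{proof}
Lemma~\ref{lmunital} and (F2) give a $(q+1,k)$-fan on $q^n+1$ points. Put an $S(3,k,q+1)$ on every block of an inversive plane of order~$q$. The result is an $S(3,k,q^2+1)$ in which the blocks of the inversive plane are closed. The $q+1$ of them through two fixed points partition the remaining points, so this design has type $((q-1)^{q+1}:2)$. Lemma~\ref{lmweight}(a) gives a design on $(q-1)(q^n+1)+2$ points.
\end{proof}

\begin{corollary}\label{corgen}
For every odd $n\ge1$, there exist designs
\[
S(3,6,40\cdot41^n+42),\quad S(3,10,8\cdot9^n+10),\quad S(3,18,16\cdot17^n+18).
\]
\end{corollary}

\begin{proof}
For the first family, take $q=41$. An $S(3,6,42)$ exists by~\cite{KKW25}, and an $\OA(3,6,40)$ is a product of arrays with $5$ and $8$ symbols from (O1). For the other two families, take $q=9$ and $q=17$, the trivial design with $k=q+1$, and the arrays from (O2).
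\end{proof}

For $n=3$, the second family gives an $S(3,10,5842)$, whose order is not that of a spherical geometry.

The first family goes beyond what the standard recursions yield from the $S(3,6,42)$. In terms of $u=v-1$, these are $(u,w)\mapsto uw$ and $u\mapsto4u+1$~\cite{HH79,JLB95b}, starting from $u=5$ and $u=41$. All resulting values are $1$ modulo~$4$, and those produced by the second rule are $5$ modulo~$16$. For $n=3$ we have $u=2756881$, with prime factorization $19\cdot41\cdot3539$. Its only nontrivial splitting into factors congruent to $1$ modulo~$4$ is $41\cdot67241$, and $67241$ has no such splitting. Neither $2756881$ nor $67241$ is $5$ modulo~$16$, so the two rules do not reach this order.

One would ultimately like to know exactly which admissible orders occur for block sizes five and six. Our results fall short of this. They decide all prime power orders $5^n$ for block size five, but they do not decide $S(3,5,41)$, $S(3,6,46)$, or $S(3,5,50)$, the three cases on at most $50$ points left open in~\cite{KKW25}.

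\end{document}
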